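# CONJUGACIES OF SUBSTITUTION TILING SYSTEMS: A SHORT PROOF OF LOCALITY

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holton, Radin and Sadun proved that a topological conjugacy between substitution tiling systems with invertible substitutions is a sliding block code. We give a short, elementary proof, valid in every dimension and for tilings with finitely or infinitely many tile orientations. The small motions that measure the failure of locality satisfy a linear recurrence with no decaying solutions, and so they vanish. The proof applies to every continuous equivariant map.

## I. Notation and main result

Fix a finite set of possibly colored prototiles in $\mathbb R^d$, each compact and connected, with dense interior and null boundary. A *motion* is an element of the connected Euclidean group $\mathcal G_E$, and a *tile* is the image of a prototile under a motion. We denote the identity motion by $I$ and put $|g|=\|g(0)\|$, so that $|g^{-1}|=|g|$ and $|gh|\le|g|+|h|$.

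Write $B_r(a)$ for the open ball of radius $r$ about $a$, and $B_r$ for $B_r(0)$. For a ball $B$ and a tiling $x$, let $B^x$ be the patch of tiles of $x$ that meet $B$. Tilings $x,x'$ *agree on* $B$ if $B^x=B^{x'}$, or equivalently if $B^x\subset x'$. Thus $gB^x\subset x'$ says that $x$ and $g^{-1}x'$ agree on $B$.

A *substitution* $\phi$ with stretching factor $\lambda>1$ replaces each tile $T$ by a patch with support $\lambda T$, in such a way that
$$\phi(gT)=(\lambda g\lambda^{-1})\,\phi(T)\qquad(g\in\mathcal G_E).\tag{1}$$
Here $\lambda$ also denotes the dilation $a\mapsto\lambda a$. The patches $\phi^n(T)$ are the *supertiles* of level $n$. We make two assumptions.

i) *Finite local complexity.* For each $r$, balls of radius $r$ cut out only finitely many patches from the supertiles, up to motion.

ii) *Primitivity.* Every supertile of level 1 contains a copy of every prototile.

**Definition 1.** The *substitution tiling system* $X_\phi$ consists of the tilings all of whose finite patches occur, up to motion, in supertiles. The substitution is *invertible* if it acts bijectively on $X_\phi$.

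We use the usual topology [RW, RS1]. The space $X_\phi$ is compact and metrizable, and $\phi$ and the action of $\mathcal G_E$ are continuous. Two tilings $x,x'$ are close exactly when $eB_r^x\subset x'$ for a large $r$ and a motion $e$ near $I$. In particular an invertible substitution is a homeomorphism. Examples include the Penrose system and the pinwheel system [R].

**Definition 2.** A map $\psi$ between tiling systems that commutes with motions is a *sliding block code* if for every $r$ there is an $s$ such that $\psi x$ and $\psi x'$ agree on $B_r$ whenever $x$ and $x'$ agree on $B_s$.

For subshifts, every continuous equivariant map has the analogous property, by the Curtis–Lyndon–Hedlund theorem [LM]. For general tiling systems this fails, even for conjugacies [P, RS2]. Substitution systems behave better.

**Theorem 1.** *Let $X_1,X_2$ be substitution tiling systems with invertible substitutions $\phi_1,\phi_2$. Every continuous map $\psi:X_1\to X_2$ that commutes with $\mathcal G_E$ is a sliding block code. In particular, every topological conjugacy is one.*

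For conjugacies this is Theorem 1 of Holton, Radin and Sadun [HRS]. They also assume that each tile has a parallel copy in one of its own supertiles, which we do not need. Their proof considers the maps $\phi_2^{-k}\psi\phi_1^n$ along a subsequence on which the two scalings nearly cancel. They extract a uniform limit and show that it is a sliding block code. A bound on the periods of large patches then shows that late terms differ from the limit by translations, and these are controlled through a study of translation orbit closures.

We use none of these steps. Our argument is easiest to see for translations. Suppose that $\phi_1$ has stretching factor $\lambda$, that $\phi_1z=z$, and that the central patch of $z$ recurs at $v$. Then a patch of size $\lambda^n$ recurs at $\lambda^nv$. By continuity, a patch of $\psi z$ of comparable size recurs at $\lambda^nv+u_n$, where $u_n\to0$. This vector and its successor join nearby $\phi_2$-supertiles of size about $\lambda^n$. Finite local complexity therefore forces
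$$(\lambda^{n+1}v+u_{n+1})-\lambda(\lambda^nv+u_n)=u_{n+1}-\lambda u_n$$
to be either zero or of order $\lambda^n$. So eventually $u_{n+1}=\lambda u_n$, and hence $u_n=0$. To allow rotations, we regard motions as vectors in the space of affine maps and take the recurrence from the Cayley–Hamilton theorem.

The argument has several antecedents. Passing a recurrence to small errors by discreteness is the classical device behind Pisot's theorem, which Solomyak [S] applies to return vectors in his study of eigenfunctions. Clark and Sadun [CS] show, for translationally finite substitutions, that asymptotically negligible deformations lie in the contracting subspace of the first cohomology. Proposition 1 below is in the same spirit. Working one level of supertiles at a time, as in our last step, is also a standard technique; see [CS]. Lemmas 1–4 are known in substance. In particular, Lemmas 2 and 3 correspond to Lemmas 9 and 10 of [HRS], and the proof of Lemma 3 follows the translational one in [CD]. We prove all four, taking as given only the description of the topology above.

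## II. Proof of Theorem 1

Choose the unit of length so that all tiles of both systems have diameter less than 1. By the *centroids* of a patch or tiling we mean the centroids of its tiles. Both systems have the following four properties.

**(A)** *The centroids of $B_1(a)^x$ lie in $B_2(a)$, and an affine map is determined by its values on them.* Each centroid is within one tile diameter of every point of its tile. If the centroids lay in a hyperplane, $B_1(a)$ would therefore lie in a slab of width less than 2.

**(B)** *Fix $C>0$ and real numbers $c_0,\dots,c_m$ with sum $0$. Then $\|\sum c_jq_j\|$ takes only finitely many values as $(q_0,\dots,q_m)$ ranges over tuples of centroids that belong to a common tiling and lie in a ball of radius $C$.* The quantity is invariant under motions, so this follows from i).

**(C)** *For each $r$ there is $L(r)\ge1$ such that, for all tilings $x,x'$, some $fx'$ with $|f|<L(r)$ agrees with $x$ on $B_r$.* By i) and ii) there is a level $n$ at which every supertile contains a copy of every patch $B_r^x$. Since $\phi$ is onto, the origin lies in such a supertile of $x'$, whose diameter is less than $\lambda^n$.

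**(D)** *If $\theta$ is a continuous map between these spaces, $r>0$, and $U$ is a neighborhood of $I$, there is an $s$ such that, whenever $x,x'$ agree on $B_s$, we have $eB_r^{\theta x}\subset\theta x'$ for some $e\in U$.* This is uniform continuity.

The first two lemmas concern either system. We choose their constants to serve for both.

**Lemma 1.** *There is $\varepsilon>0$ with the following property. If two motions both carry $B_1(a)^x$ into $x'$, and both move every point of $B_2(a)$ by less than $\varepsilon$, then they are equal.*

*Proof.* By (B), choose $\varepsilon$ so that distinct centroids of a tiling are at least $2\varepsilon$ apart. The two motions then coincide on the centroids of $B_1(a)^x$, and (A) applies. ∎

**Lemma 2.** *There is $D>0$ such that, for all $r>0$ and $k\ge0$, if $\phi^kx$ and $\phi^kx'$ agree on $B_{\lambda^k(r+D)}$ then $x$ and $x'$ agree on $B_r$.*

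*Proof.* Apply (D) to $\phi^{-1}$. There is $s\ge1$ such that, if $\phi x,\phi x'$ agree on $B_s$, then $eB_1^x\subset x'$ for a motion $e$ so near $I$ that $\lambda e\lambda^{-1}$ moves the points of $B_2$ by less than $\varepsilon$. By (1), $\lambda e\lambda^{-1}$ carries $B_1^{\phi x}$ into $\phi x'$. So does $I$. Hence $e=I$ by Lemma 1, and $x,x'$ agree on $B_1$.

Translating, we see that if $\phi x,\phi x'$ agree on $B_{\lambda r+s}$ then $x,x'$ agree on $B_r$. Iterate, and take $D=s/(\lambda-1)$. ∎

Next we show that $\psi$ is local up to a single small motion.

**Lemma 3.** *There is $S>0$ such that, whenever $r\ge1$ and $x,x'\in X_1$ agree on $B_{r+S}$, there is a motion $e$ with $eB_r^{\psi x}\subset\psi x'$. It can be chosen so that*

a) *$e\to I$ as $r\to\infty$, uniformly in $x$ and $x'$;*

b) *$e=I$ if $\psi x$ and $\psi x'$ agree on $B_1(a)$ for some $a\in B_r$.*

*Proof.* By (D) and translation equivariance, there is $S$ such that agreement of $x,x'$ on $B_S(a)$ yields a motion $e_a$ that carries $B_2(a)^{\psi x}$ into $\psi x'$ and moves the points of $B_3(a)$ by less than $\varepsilon$. This applies to every $a\in B_r$. If $\|a-b\|<1$, Lemma 1 at $a$ gives $e_a=e_b$. Since $B_r$ is connected, all the $e_a$ equal one motion $e$.

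For large $r$, (D) provides a motion as near $I$ as we like that carries $B_1^{\psi x}$ into $\psi x'$. By Lemma 1 it equals $e$, which proves a). For b), apply Lemma 1 to $e_a$ and $I$. ∎

**Lemma 4.** *There are $\ell\ge1$, $\beta\in SO(d)$ and $z\in X_1$ with $\beta\phi_1^\ell z=z$.*

*Proof.* Let $\lambda_1$ be the stretching factor of $\phi_1$. Take $\ell$ with $\lambda_1^\ell>L(1)+2$, and any $x\in X_1$. By (C) there is $f$ with $|f|<L(1)$ such that $f\phi_1^\ell x$ agrees with $x$ on $B_1$. If two tilings agree on $B_r$ with $r\ge1$, their images under $f\phi_1^\ell$ agree on $B_{2r}$. Hence the $j$th and $(j+1)$st iterates of $x$ agree on $B_{2^j}$, and the iterates converge to a fixed point $z'$ of $f\phi_1^\ell$.

Let $\beta$ be the rotational part of $f$, and let $o$ be the fixed point of the similarity $a\mapsto f(\lambda_1^\ell a)$. By (1), $z=z'-o$ is fixed by $\beta\phi_1^\ell$. ∎

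**Notation.** From now on $\mu$ is the stretching factor of $\phi_2$, and
$$\lambda=\lambda_1^\ell,\qquad\Phi=\beta\phi_1^\ell,\qquad\sigma=\lambda\beta,\qquad H(g)=\sigma g\sigma^{-1}.$$
Thus $\Phi z=z$, $\Phi(gx)=H(g)\Phi x$ and $|H(g)|=\lambda|g|$. If $x,x'$ agree on $B_r$, then $\Phi x,\Phi x'$ agree on $B_{\lambda r}$. Since $\Phi^n=\beta^n\phi_1^{\ell n}$, Lemma 2 holds for $\Phi$.

The same formula defines $H$ as a linear operator on the vector space of all affine maps $a\mapsto Aa+v$, namely
$$H(A,v)=(\beta A\beta^{-1},\ \lambda\beta v).$$
Let $p(t)=\sum_{j=0}^mc_jt^j$ be its characteristic polynomial. Conjugation by $\beta$ is an isometry of the space of matrices, so *every root of $p$ has modulus $1$ or $\lambda$*. Since $H$ fixes $I$, we also have $\sum c_j=p(1)=0$.

The following proposition is the main step.

**Proposition 1.** *If $gz$ agrees with $z$ on $B_1$, then $\psi\Phi^n(gz)$ agrees with $\psi z$ on $B_1$ for all large $n$.*

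*Proof.* Put $y=\psi z$ and $g_n=H^n(g^{-1})$. The tilings $z$ and $\Phi^n(gz)=g_n^{-1}z$ agree on $B_{\lambda^n}$. For large $n$, Lemma 3 gives motions $e_n\to I$ such that $h_n=g_ne_n$ satisfies
$$h_nB_{\lambda^n-S}^{\,y}\subset y.\tag{2}$$
It suffices to show that $e_n=I$ for large $n$, that is, that the affine maps $u_n=h_n-g_n$ eventually vanish. They tend to $0$, since $\|u_n(a)\|=\|e_n(a)-a\|$. The Cayley–Hamilton theorem gives $\sum_jc_jg_{n+j}=0$, so
$$w_n:=\sum_{j=0}^mc_jh_{n+j}=\sum_{j=0}^mc_ju_{n+j}\longrightarrow0.\tag{3}$$

*Step 1: $w_n=0$ for large $n$.* Let $k=k(n)$ be the largest integer with $\mu^k(1+D)\le\lambda^n-S$. For large $n$ we have $k\ge0$, and $\lambda^n/\mu^k$ is bounded. Put $y_n=\phi_2^{-k}y$. By (2) and Lemma 2, each of the motions $\mu^{-k}h_{n+j}\mu^k$, $0\le j\le m$, carries $B_1^{y_n}$ into $y_n$. So if $q$ is a centroid of $B_1^{y_n}$, the points
$$q_j=\mu^{-k}h_{n+j}(\mu^kq)$$
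are centroids of $y_n$. They lie in a ball independent of $n$ and $q$, because
$$\|q_j\|\le2+\mu^{-k}\big(\lambda^{n+j}|g|+|e_{n+j}|\big).$$
Since $w_n$ is affine, $\|q\|<2$ and $k\ge 0$, (3) shows that
$$\sum_jc_jq_j=\mu^{-k}w_n(\mu^kq)$$
tends to $0$, uniformly in $q$. By (B) it equals $0$ for every $q$ once $n$ is large. By (A), $w_n=0$.

*Step 2: $u_n=0$ for large $n$.* Let $E$ be the shift on sequences, $(Eu)_n=u_{n+1}$. By Step 1 the sequence $p(E)u$ is eventually zero. Over $\mathbb C$, the operator $p(E)$ is a product of factors $E-\zeta$ with $|\zeta|\ge1$, each of which preserves convergence to $0$. If $v_n\to0$ and $(E-\zeta)v$ is eventually zero, then $\|v_n\|$ is eventually nondecreasing, so $v$ is eventually zero. Removing the factors one at a time, we conclude that $u$ is eventually zero. ∎

Put $L=L(1)$ and $R=L+1$. We now make Proposition 1 uniform.

**Proposition 2.** *For each $C$ there is an $N$ with the following property. If $x=fz$ and $x'=f'z$ agree on $B_R$, and $|f|,|f'|\le C$, then $\psi\Phi^nx$ and $\psi\Phi^nx'$ agree on $B_{\lambda^n}$ for all $n\ge N$.*

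*Proof.* Let $F$ be the set of motions $g$ with $|g|\le C+L$ for which $gz$ agrees with $z$ on $B_1$. For $g\in F$, the motion $g^{-1}$ sends the centroids of $B_1^z$ to centroids of $z$ in $B_{C+L+2}$. So $F$ is finite by (A). Choose $N$ so that $\lambda^N\ge S$ and the conclusion of Proposition 1 holds for all $g\in F$ and $n\ge N$.

By (C) there is $h$ with $|h|<L$ such that $hx$ agrees with $z$ on $B_1$. Put $a=h^{-1}(0)$. Since $B_1(a)\subset B_R$, the tiling $hx'$ also agrees with $z$ on $B_1$. Thus $hf,hf'\in F$, and for $n\ge N$ the tilings $\psi\Phi^n(hx)$ and $\psi\Phi^n(hx')$ agree on $B_1$. Applying $H^n(h)^{-1}$, we see that $\psi\Phi^nx$ and $\psi\Phi^nx'$ agree on $B_1(\sigma^na)$.

Now $\sigma^na\in B_{\lambda^nL}$, and $\Phi^nx,\Phi^nx'$ agree on $B_{\lambda^nR}\supset B_{\lambda^nL+S}$. By Lemma 3b), their images under $\psi$ agree on $B_{\lambda^nL}\supset B_{\lambda^n}$. ∎

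**Proof of Theorem 1.** Take $N$ from Proposition 2 with $C=\lambda L(R)$, and let $x\in X_1$. For each $n\ge0$, use (C) to choose any tiling $z_n=f_nz$ with $|f_n|<L(R)$ that agrees with $\Phi^{-n}x$ on $B_R$. Then $x_n=\Phi^nz_n$ agrees with $x$ on $B_{\lambda^nR}$, so $x_n\to x$.

The tilings $z_n$ and $\Phi z_{n+1}=H(f_{n+1})z$ both agree with $\Phi^{-n}x$ on $B_R$. By Proposition 2, $\psi x_n$ and $\psi x_{n+1}$ agree on $B_{\lambda^n}$ for every $n\ge N$. For fixed $n\ge N$, the tilings $\psi x_j$ with $j\ge n$ therefore all have the same patch on $B_{\lambda^n}$. Their limit $\psi x$ contains this patch too. Hence
$$\psi x\ \text{ agrees with }\ \psi\Phi^nz_n\ \text{ on }B_{\lambda^n}\qquad(n\ge N).\tag{4}$$

Finally, let $n\ge N$ and let $x'$ agree with $x$ on $B_{\lambda^n(R+D)}$. By Lemma 2, $\Phi^{-n}x'$ agrees with $\Phi^{-n}x$ on $B_R$, so the same $z_n$ may be chosen for $x'$. By (4), $\psi x$ and $\psi x'$ agree on $B_{\lambda^n}$. Since $\lambda^n\to\infty$, the map $\psi$ is a sliding block code. ∎

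**Remark.** In [HRS], sliding block codes are defined using the sets $B_r\cap\partial x$ in place of the patches $B_r^x$, where $\partial x$ is the union of the tile boundaries and color markings. The two definitions are equivalent. The patch clearly determines the set. Conversely, suppose $B_s\cap\partial x=B_s\cap\partial x'$ with $s$ large. Then $x$ and $x'$ are close in the metric of [HRS], so $eB_1^x\subset x'$ with $e$ near $I$. Fix $\delta>0$ such that every tile contains a component of $\mathbb R^d\setminus\partial x$ of volume at least $\delta$. The centroids of such components are uniformly separated, satisfy (A), and are the same for $x$ and $x'$ near the origin. The proof of Lemma 1, applied to them, gives $e=I$. Translating, we find that $B_{r+s}\cap\partial x$ determines $B_r^x$.

## III. Conclusions

The two substitutions play separate roles in the proof. The first produces sequences of return motions that obey a linear recurrence with no decaying solutions. The second provides the discreteness that forces their images to obey the same recurrence. No arithmetic relation between the stretching factors is needed, and rotations affect only the polynomial $p$. This is why the pinwheel system requires no more work than the Penrose system.

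The substitution $\phi_2$ is used in an essential way only in Step 1 of Proposition 1; elsewhere we need only the finite local complexity of $X_2$. This locates the obstruction in the Fibonacci examples of [RS2]. There a change of tile lengths preserves the conjugacy class but destroys the self-similarity of the target, and the conjugacy is not a sliding block code.

In Step 1 we matched the scales of the two hierarchies with a single integer $k$, which was possible because both expansions are similarities. We have not treated the self-affine case, and end with a question.

**Question.** Can the recurrence argument be adapted to the translation actions of self-affine tiling systems whose expansions stretch different directions at different rates?
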